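\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hess}{\operatorname{Hess}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}{Definition}[section]

\begin{document}

\title[Linked twists, roots and Hofer's metric]{Linked twists, roots and Hofer's metric: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Following Wang, we consider symplectic manifolds containing two Lagrangian tori that meet once and generate a free product in the fundamental group. Under Wang's hypotheses, we give a short proof that there are Hamiltonian diffeomorphisms arbitrarily Hofer-far from the autonomous ones, and that a free group of rank two embeds in every asymptotic cone of the Hamiltonian group. The same argument gives diffeomorphisms arbitrarily far from the $k$-th powers, but only under an added finiteness condition on one conjugacy class. This condition holds if conjugacy in the fundamental group restricts to conjugacy in the free product, an identification that Wang's proof makes tacitly. We compute no Conley--Zehnder indices and use no barcodes.
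\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and main results}
Let $(M,\omega)$ be a connected symplectic manifold of dimension $2n$. Our Hamiltonians $H:\R\times M\to\R$ are $1$-periodic in time and supported away from $\partial M$. The flow $\phi_H^t$ is defined by $\omega(X_{H_t},\cdot)=-dH_t$, and the time-one maps form the group $\Ham=\Ham(M,\omega)$. It carries Hofer's bi-invariant metric
\[
d_H(f,g)=\inf\Big\{\int_0^1(\max Q_t-\min Q_t)\,dt \;:\; \phi_Q^1=g^{-1}f\Big\}.
\]
We write $\Ham^k$ for the set of $k$-th powers and $\Aut$ for the set of time-one maps of time-independent Hamiltonians. Thus $\Aut\subset\Ham^k$ for all $k$.

Polterovich and Shelukhin \cite{PS} proved that the distance to $\Ham^k$, $k\ge2$, is unbounded on surfaces of genus at least four and on some products. Further products appear in \cite{PSS,Zhang}, and genera two and three in \cite{Chor}. For the distance to $\Aut$, Khanevsky \cite{Kh} found a short argument on all surfaces of positive genus, and the sphere was settled in \cite{PS26}. Wang \cite{Wang} introduced the following class of manifolds, which need not be products.

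\begin{defi}[\cite{Wang}]
The manifold $(M,\omega)$ satisfies \emph{condition $(*)$} if:
\begin{itemize}
\item $M$ is a Weinstein domain, or is closed and symplectically aspherical;
\item there are embedded Lagrangian tori $T_1,T_2\subset M$ whose intersection is a single transverse point;
\item the group $\Gamma=\pi_1(T_1)*\pi_1(T_2)$ injects into $\pi_1(M)$;
\item there are nontrivial $a\in\pi_1(T_1)$ and $b\in\pi_1(T_2)$ such that each class in $\langle a,b\rangle$ is \emph{atoroidal}: $\omega$ and $c_1$ vanish on all tori swept out by loops in that free homotopy class.
\end{itemize}
\end{defi}

Floer theory sorts periodic orbits by conjugacy classes of $\pi_1(M)$, and $(*)$ does not control these. For the statement about powers we therefore need a second definition. An \emph{itinerary} of length $2r$ is a tuple $m=(m_1,\dots,m_{2r})$ with $m_i\in\pi_1(T_1)$ for odd $i$ and $m_i\in\pi_1(T_2)$ for even $i$. Put $\gamma(m)=m_1\cdots m_{2r}\in\Gamma$.

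\begin{defi}
Let $k\ge2$. \emph{Condition $(C_k)$} holds if there is an itinerary $m=(a^{i_1},b^{j_1},\dots,a^{i_k},b^{j_k})$, with the pairs $(i_s,j_s)$ not all equal, such that only finitely many itineraries $m'$ of length $2k$ have $\gamma(m')$ conjugate to $\gamma(m)$ in $\pi_1(M)$.
\end{defi}

\begin{thm}\label{roots}
Let $(M,\omega)$ satisfy $(*)$.
\begin{enumerate}
\item There is a sequence $f_N\in\Ham$ with $d_H(f_N,\Aut)\to\infty$.
\item If $k\ge2$ and $(C_k)$ holds, there is a sequence $g_N\in\Ham$ with $d_H(g_N,\Ham^k)\to\infty$.
\end{enumerate}
\end{thm}

The second theorem concerns large-scale geometry. Let $\mathcal U$ be a non-principal ultrafilter on $\N$. The asymptotic cone $\mathrm{Cone}_{\mathcal U}(\Ham,d_H)$ is the group of sequences $(f_N)$ with $d_H(f_N,\mathrm{id})=O(N)$, modulo those with $\lim_{\mathcal U}d_H(f_N,\mathrm{id})/N=0$. Free subgroups of such cones were constructed for surfaces in \cite{AG,Chor}. The following is \cite[Theorem 1.3]{Wang}.

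\begin{thm}\label{free}
If $(M,\omega)$ satisfies $(*)$, then for every $\mathcal U$ the free group $\F_2$ embeds in $\mathrm{Cone}_{\mathcal U}(\Ham,d_H)$.
\end{thm}

\begin{rmk}[What is not proved]\label{short}
Theorem 1.1 of \cite{Wang} asserts Theorem \ref{roots}(2) under $(*)$ alone. \emph{We do not prove it in that generality}, and we do not know a proof. The argument in \cite[Section 5.1]{Wang} infers from uniqueness of reduced words that all orbits in a given free homotopy class of $M$ have the same itinerary up to cyclic shift. This identifies conjugacy in $\pi_1(M)$ with conjugacy in $\Gamma$, which $(*)$ does not justify; see Section \ref{examples}. Chor \cite{Chor} pointed out and resolved the same difficulty for surfaces.

If the identification is granted, then $(C_k)$ holds for every $k$, and Theorem \ref{roots} gives all of \cite[Theorem 1.1]{Wang}. Theorems \ref{roots}(1) and \ref{free} are proved here without it.
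\end{rmk}

\subsection{Organization and outline of the proof}
As in \cite{Wang}, we compose long twists along the two tori, in the manner of the eggbeater maps of \cite{PS,AG}. The proof there locates every orbit with a given itinerary, computes their Conley--Zehnder indices, and applies the theorem of \cite{PS} on multiplicities in eigenspace barcodes. We use three shorter steps.
\begin{itemize}
\item \emph{Roots.} If every map is near a $k$-th power, then every map is near a $k^\nu$-th power. It therefore suffices to exclude roots of high order. For this we only need to bound the number of elements of a $\Z/2$-vector space (Section \ref{prelim}).
\item \emph{One orbit.} The orbits with a given itinerary are the critical points of an explicit function. We use only its maximum, which lies far above all other critical values (Section \ref{twists}).
\item \emph{Other classes.} By Stokes' theorem on a cover of $M$, a Floer cylinder that changes the $\Gamma$-conjugacy class of our orbit has large energy (Section \ref{cylinders}). This step serves only to avoid $(C_k)$ in Theorems \ref{roots}(1) and \ref{free}.
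\end{itemize}

Several ideas are borrowed. Loop rotation as a Hofer-stable obstruction to roots comes from \cite{PS}, where Seidel and Milnor are credited for the underlying ideas. On surfaces, Khanevsky \cite{Kh} already used action gaps in place of indices. He also bounded the energy of a cylinder by its area in a region where the Hamiltonian vanishes, and Lemma \ref{cross} is a variant of that estimate. Our isolated orbits resemble the quasi-isolated ones of \cite{AM}, and discrete action functions for twist maps are classical. We have not seen the passage to roots of high order elsewhere.

\section{Examples}\label{examples}

We use the conjugacy theorem for free products \cite[Theorem IV.1.4]{LS} in the following form.
\begin{itemize}
\item[(CT)] Let $m,m'$ be itineraries of equal length, where $m$ has no trivial entry. If $\gamma(m')$ is conjugate to $\gamma(m)$ in $\Gamma$, then $m'$ is a cyclic shift of $m$.
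\end{itemize}
So $(C_k)$ holds for all $k$ if elements of $\Gamma$ that are conjugate in $\pi_1(M)$ are always conjugate in $\Gamma$. This is the case when $\Gamma$ is a retract or a malnormal subgroup of $\pi_1(M)$, for instance when $M$ is the plumbing itself.

The next example supports Remark \ref{short} and is not used in the proofs. Let $n\ge3$, and let $\psi\in GL_n(\Z)$ act on the first factor of $\Gamma$ and trivially on the second. To the plumbing, attach a Weinstein $1$-handle \cite{We}, which gives a new generator $t$. Then attach $2$-handles imposing $tgt^{-1}=\psi(g)$ for the $2n$ standard generators $g$ of $\Gamma$. These handles are subcritical, so their framings can be chosen to keep $c_1=0$. The resulting Weinstein domain satisfies $(*)$ and has fundamental group $\Gamma\rtimes_\psi\Z$.

For $\psi=-1$, inverting the odd entries of $m$ preserves the conjugacy class of $\gamma(m)$. Thus itineraries other than cyclic shifts occur, although $(C_k)$ still holds. If no eigenvalue of $\psi$ is a root of unity, then $(C_k)$ fails too.

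\section{Preliminaries}\label{prelim}

\subsection{The plumbing}
Let $B\subset\R^n$ be a small open ball about $0$, also regarded as a subset of $\T^n=\R^n/\Z^n$. Apply Weinstein's neighborhood theorem compatibly with a Darboux chart at $T_1\cap T_2$. This gives neighborhoods $U_j\cong\T^n\times B$ of $T_j$, with coordinates $(q_j,p_j)$ and $\omega=dp_j\wedge dq_j$, such that
\begin{equation}\label{glue}
U_1\cap U_2=B\times B\ \text{ in both charts},\qquad (q_2,p_2)=(p_1,-q_1).
\end{equation}
Put $W=U_1\cup U_2$. Then $\pi_1(W)=\Gamma$, and we identify each $\pi_1(T_j)$ with $\Z^n$. Choose a smooth map $\xi:\T^n\to\R^n$ equal to the identity on $B$. By \eqref{glue}, the formulas
\begin{equation}\label{prim}
\lambda=p_1\,dq_1\ \text{ on }U_1,\qquad \lambda=p_2\,dq_2-d\langle\xi(q_2),p_2\rangle\ \text{ on }U_2
\end{equation}
define a primitive of $\omega$ on $W$.

\subsection{Floer theory}
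Fix $k\ge2$ and a nontrivial atoroidal free homotopy class $\alpha$. We consider loops $x:\R/k\Z\to M$ in $\alpha$, and an \emph{orbit} always means a $k$-periodic one. The action is
\[
\A_H(x)=\int_0^kH_t(x(t))\,dt-\int_{\bar x}\omega,
\]
where $\bar x$ is a cylinder from a fixed reference loop to $x$. We call $H$ \emph{nondegenerate} if $\det(1-d\phi_H^k)\ne0$ at all its orbits in $\alpha$. The sign of this determinant is the \emph{sign} of the orbit. Nondegeneracy can be achieved by a $C^\infty$-small perturbation that is supported near these orbits and keeps a given time period $1/K$, $K\in\N$.

For nondegenerate $H$ and a generic $k$-periodic compatible almost complex structure $J$, convex near $\partial M$, the orbits in $\alpha$ generate the Floer complex over $\Z/2$. We need only its standard formal properties; see \cite{SZ,BPS} and \cite[Sections 2 and 3]{PS}.

\begin{itemize}
\item[(F1)] \textbf{Differential.} If $y$ occurs in $\partial x$, then $x$ and $y$ have opposite signs, and they are joined by a solution of $\partial_su+J_t(\partial_tu-X_{H_t})=0$ whose energy $\iint|\partial_su|^2$ equals $\A_H(x)-\A_H(y)>0$. So the orbits with action in a half-open interval $I$ form a complex, with homology $HF^I(H)$. For $\delta\ge0$, inclusion and projection induce \emph{comparison maps} $HF^I(H)\to HF^{I+\delta}(H)$.

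\item[(F2)] \textbf{Continuation.} If $\int_0^k\max|H_t-H'_t|\,dt<\delta$, there are maps $HF^I(H)\to HF^{I+\delta}(H')$ and $HF^I(H')\to HF^{I+\delta}(H)$. Their composites, in either order, are comparison maps.

\item[(F3)] \textbf{Rotation.} If $H_{t+\theta}=H_t$, then shifting time by $\theta$ and continuing the shifted $J$ back to $J$ gives an automorphism $R_\theta$ of $HF^I(H)$. On chains it sends $x$ to $x(\cdot+\theta)$ plus orbits of action less than $\A_H(x)$. We have $R_\theta R_{\theta'}=R_{\theta+\theta'}$ and $R_k=\mathrm{id}$. Each $R_\theta$ commutes with the comparison maps, and $R_1$ commutes with the maps in (F2).

\item[(F4)] \textbf{Change of isotopy.} If $\phi_H^1=\phi_{H'}^1$, the loop $\ell_t=\phi_{H'}^t(\phi_H^t)^{-1}$ is $1$-periodic. The map $x(t)\mapsto\ell_t(x(t))$ preserves $\alpha$, identifies the complex of $(H,J)$ with that of $(H',\ell_*J)$, and changes all actions by the same constant.
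\end{itemize}

\subsection{Loop rotation and roots of high order}
Let $E>0$. Call an orbit $x$ \emph{$E$-isolated} if, for some admissible $J$, no orbit $y$ with $|\A(y)-\A(x)|\le E$ occurs in $\partial x$ or has $x$ occurring in $\partial y$.

\begin{prop}\label{obstruction}
Let $F$ be nondegenerate, and let $x$ be an $E$-isolated orbit in $\alpha$ with $x(\cdot+1)\ne x$. Suppose that at most $\nu$ orbits in $\alpha$ have action within $E$ of $\A_F(x)$. Then
\[
d_H\big(\phi_F^1,\Ham^{k^\nu}\big)\ge \frac{E}{5k}.
\]
\end{prop}

\begin{proof}
Put $K=k^\nu$ and $\delta=E/5$, and suppose that $d_H(\phi_F^1,g^K)<\delta/k$. If $G$ generates $g$, then $H_t=KG_{Kt}$ has period $1/K$ and generates $g^K$. After perturbing $G$, we may assume that $H$ is nondegenerate.

Choose $Q$ generating $g^{-K}\phi_F^1$, vanishing near $t=0,1$, with $\int_0^1\max|Q_t|\,dt<\delta/k$. The Hamiltonian $H_t+Q_t\circ(\phi_H^t)^{-1}$, extended periodically from $[0,1]$, has time-one map $\phi_F^1$. By (F4), we may replace $F$ by it without affecting the hypotheses. Now $\int_0^k\max|F_t-H_t|\,dt<\delta$.

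Write $V_s=HF^I$ for $I=\A_F(x)+s+(-E/2,E/2]$. By (F2) we have maps
\begin{equation}\label{chain}
V_{-2\delta}(F)\to V_{-\delta}(H)\to V_0(F)\to V_\delta(H)\to V_{2\delta}(F),
\end{equation}
and any two consecutive ones compose to a comparison map. For $|s|\le2\delta$, the interval $I$ contains $\A_F(x)$ and lies within $E$ of it. By isolation, $x$ is a cycle there, and the coefficient of $x$ vanishes on boundaries. This coefficient is $1$ on $[x]$, and it is $0$ on $R_1[x]$ by (F3). Hence $R_1[x]\ne[x]$ in $V_s(F)$. Let $y\in V_\delta(H)$ be the image of $[x]\in V_{-2\delta}(F)$. Since $y$ maps to $[x]\in V_{2\delta}(F)$, we get $R_1y\ne y$.

On the other hand, $y$ lies in the image $Y$ of the comparison map $V_{-\delta}(H)\to V_\delta(H)$. This map factors through $V_0(F)$, so $Y$ has at most $2^\nu$ elements. The rotation $R_{1/K}$ preserves $Y$, and its $kK$-th power is the identity. So the least period $d$ of $y$ under $R_{1/K}$ satisfies $d\le2^\nu$ and $d\mid k^{\nu+1}$. Every prime factor of $d$ therefore divides $k$ and has multiplicity at most $\nu$. It follows that $d\mid K$. Thus $R_1y=(R_{1/K})^Ky=y$, a contradiction.
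\end{proof}

\begin{lem}\label{iterate}
If $d_H(f,\Ham^k)<D$ for all $f\in\Ham$, then $d_H(f,\Ham^{k^\nu})<k^\nu D$ for all $f\in\Ham$ and all $\nu\ge1$.
\end{lem}

\begin{proof}
Put $f_0=f$ and choose $f_{j+1}$ with $d_H(f_j,f_{j+1}^k)<D$. Bi-invariance gives $d_H(f_j^{k^j},f_{j+1}^{k^{j+1}})<k^jD$. Sum over $0\le j<\nu$.
\end{proof}

\section{Linked twist maps on the plumbing}\label{twists}

Fix $h\in C_c^\infty(B)$ whose maximum and minimum are each attained at a single, nondegenerate point. Let $h_j$ be the function $h(p_j)$ on $U_j$, extended by zero to $M$. On $U_j$ its flow is
\[
\tau_j^t(q_j,p_j)=(q_j+t\nabla h(p_j),\,p_j).
\]
Define a homomorphism $\rho_N:\F_2=\langle\sigma_1,\sigma_2\rangle\to\Ham$ by $\rho_N(\sigma_j)=\tau_j^N$. Call a word \emph{alternating} if it has the form
\[
w=\sigma_2^{e_{2l}}\sigma_1^{e_{2l-1}}\cdots\sigma_2^{e_2}\sigma_1^{e_1},\qquad l\ge1,\quad e_i\ne0.
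\]
For such a word, let $F_N$ be the Hamiltonian that runs the time-one flows of $Ne_1h_1,Ne_2h_2,\dots,Ne_{2l}h_2$ in succession during each unit of time, with smooth cutoffs in time. It generates $\rho_N(w)$.

\begin{prop}\label{key}
Assume $(*)$, and fix $k\ge2$ and an alternating word $w$. There is $c>0$ such that for all large $N$ there is a nontrivial atoroidal class $\alpha$ with the following property. The Hamiltonian $F_N$ has arbitrarily $C^\infty$-small nondegenerate perturbations $F$ that possess a $cN$-isolated orbit $x$ in $\alpha$ with $x(\cdot+1)\ne x$.

If $w=\sigma_2\sigma_1$ and $(C_k)$ holds, one can also arrange that at most $\nu$ orbits in $\alpha$ have action within $cN$ of $\A_F(x)$, where $\nu$ is independent of $N$ and $F$.
\end{prop}

\subsection{Proof of the main theorems}
Since $\Aut\subset\Ham^{k^\nu}$ for every $\nu$, Propositions \ref{obstruction} and \ref{key} with $k=2$ give $d_H(\phi_F^1,\Aut)\ge cN/10$. Letting $F\to F_N$, we obtain, for every alternating $w$ and all large $N$,
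\begin{equation}\label{far}
d_H(\rho_N(w),\Aut)\ge cN/10,\qquad c=c(w)>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{roots}]
Let $f_N=\rho_N(\sigma_2\sigma_1)$. Part (1) follows from \eqref{far}. Under $(C_k)$, the same two propositions give $d_H(f_N,\Ham^{k^\nu})\ge cN/(5k)$ with $\nu$ fixed. By Lemma \ref{iterate}, the distance to $\Ham^k$ is then unbounded on $\Ham$. This is part (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Since $d_H(\rho_N(w),\mathrm{id})=O(N)$, the map $w\mapsto[(\rho_N(w))_N]$ is a homomorphism to the cone. As $\mathrm{id}\in\Aut$, \eqref{far} shows that its kernel contains no alternating word. A nontrivial element of $\F_2$ is conjugate to an alternating word, or to $\sigma_1^j$ or $\sigma_2^j$ with $j\ne0$. A normal subgroup containing one of these powers contains the alternating word $\sigma_2\sigma_1^j\sigma_2^{-1}\sigma_1^{-j}$ or $\sigma_2^j\sigma_1\sigma_2^{-j}\sigma_1^{-1}$. So the kernel is trivial.
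\end{proof}

It remains to prove Proposition \ref{key}.

\subsection{Orbits with a given itinerary}
Put $r=kl$, extend $(e_i)$ periodically, and read indices modulo $2r$. A nonconstant orbit of $F_N$ lies in $W$ and consists of $2r$ arcs. The $i$-th arc is either constant or contained in $U_1$ (for odd $i$) or $U_2$ (for even $i$).

For each point of $W$, fix a path to $T_1\cap T_2$ that stays in every $U_j$ containing the point. Closing up the arcs by these paths assigns to the orbit an itinerary $m$ of length $2r$. The free homotopy class of the orbit in $W$ is that of $\gamma(m)$, and shifting time by $1$ shifts $m$ by $2l$ places.

\begin{lem}\label{gen}
Suppose that $m$ has no trivial entry. Then the orbits $x$ of $F_N$ with itinerary $m$ correspond bijectively to the critical points $z\in B^{2r}$ of
\[
S_m(z)=\sum_{i=1}^{2r}\Big(Ne_ih(z_i)-\langle m_i,z_i\rangle-(-1)^i\langle z_i,z_{i+1}\rangle\Big),
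\]
and $\int_0^kF_N(t,x(t))\,dt-\int_x\lambda=S_m(z)$.
\end{lem}

\begin{proof}
No arc is constant, so all endpoints of arcs lie in $U_1\cap U_2$. Let $z_i$ be the momentum along the $i$-th arc, that is, $p_1$ for odd $i$ and $p_2$ for even $i$. By \eqref{glue}, the corresponding position, lifted to $\R^n$, runs from $(-1)^iz_{i-1}$ to $m_i+(-1)^iz_{i+1}$. Hence
\begin{equation}\label{rec}
Ne_i\nabla h(z_i)=m_i+(-1)^i(z_{i+1}-z_{i-1})\qquad\text{for all }i.
\end{equation}
Conversely, each solution of \eqref{rec} in $B^{2r}$ defines such an orbit. These equations say that $dS_m(z)=0$.

Along the $i$-th arc, $F_N$ integrates to $Ne_ih(z_i)$. By \eqref{prim}, $\lambda$ integrates to $\langle z_i,m_i-z_{i+1}+z_{i-1}\rangle$ for odd $i$, and to $\langle z_i,m_i\rangle$ for even $i$. Summing gives $S_m(z)$.
\end{proof}

By Stokes' theorem, the action of such an orbit in $\alpha$ is $S_m(z)$ plus a constant. The constant depends only on the reference loop and on the free homotopy class of the orbit in $W$.

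\subsection{The action gap}

\begin{lem}\label{top}
There are $\mu\in\R$ and $c_0,\kappa>0$ such that the following holds for all large $N$. For every itinerary $m$ of length $2r$ with $0<|m_i|\le\kappa N$ for all $i$, one orbit $x_m$ with itinerary $m$ has $S_m\ge(\mu-c_0)N$, and all the others have $S_m\le(\mu-3c_0)N$. The orbit $x_m$ is nondegenerate, and its sign does not depend on $m$.
\end{lem}

\begin{proof}
The function $\Sigma(z)=\sum_ie_ih(z_i)$ attains its maximum $\mu$ at a single, nondegenerate point. Choose a closed ball $O\subset B^{2r}$ about this point on which $\Hess\Sigma<0$. Choose $c_0>0$ with $\Sigma\le\mu-4c_0$ outside the interior of $O$. For small $\kappa$ and large $N$ we have $|S_m/N-\Sigma|\le c_0$ everywhere, and $\Hess S_m<0$ on $O$. So $S_m$ attains its maximum in the interior of $O$, and by concavity it has no other critical point in $O$. This gives $x_m$ and both bounds.

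For any $z\in O$, consider the linearization of \eqref{rec},
\[
\zeta_{i+1}=\zeta_{i-1}+(-1)^iNe_i\Hess h(z_i)\,\zeta_i,
\]
and let $P(z)$ be the linear map $(\zeta_0,\zeta_1)\mapsto(\zeta_{2r},\zeta_{2r+1})$. It does not depend on $m$. If $z$ corresponds to an orbit, then $P(z)$ is its linearized return map in the coordinates $(z_0,z_1)=(-q_1,p_1)$. A fixed vector of $P(z)$ gives a $2r$-periodic solution $\zeta$, that is, an element of $\ker\Hess S_m(z)=0$. So $\det(1-P(z))$ never vanishes on the connected set $O$, and its sign is constant there.
\end{proof}

\section{Floer cylinders that leave the plumbing}\label{cylinders}

Fix an open set $W'$ that contains the supports of $h_1,h_2$ and has compact closure in $W$. Since $H_1(W)=\Z^n\oplus\Z^n$, there is a closed $1$-form $\eta$ on $W$ with $\int_a\eta=\int_b\eta=1$. We take all almost complex structures $J_t$ in a small fixed $C^0$-neighborhood of one compatible structure.

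\begin{lem}\label{cross}
There is $C>0$ with the following property. Let $F$ be any Hamiltonian supported in $W'$. Let $u$ be a Floer cylinder whose ends, in either order, are orbits $x,y\subset W'$ that are not freely homotopic in $W$. Then the energy of $u$ is at least $C^{-1}\big|\int_x\eta\big|$.
\end{lem}

\begin{proof}
Let $\widehat M\to M$ be the cover with fundamental group $\Gamma$. One component $\widehat W$ of the preimage of $W$ projects diffeomorphically onto $W$, and $\pi_1(\widehat W)\to\pi_1(\widehat M)$ is an isomorphism by $(*)$. Lift $x$ to a loop $\hat x$ in $\widehat W$, and extend this to a lift $\hat u$ of $u$. The other end $\hat y$ of $\hat u$ cannot lie in $\widehat W$, since $x$ and $y$ would then be freely homotopic in $W$. So it lies in another component of the preimage.

Choose $\chi\in C_c^\infty(W)$ equal to $1$ near $\overline{W'}$. Let $\beta$ be the $1$-form on $\widehat M$ equal to $\chi\eta$ on $\widehat W$ and to zero elsewhere. It vanishes along $\hat y$, so Stokes' theorem gives
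\[
\Big|\int_x\eta\Big|=\Big|\iint d\beta(\partial_s\hat u,\partial_t\hat u)\,ds\,dt\Big|.
\]
The form $d\beta=d\chi\wedge\eta$ is supported in a fixed compact set on which $X_F=0$. There the Floer equation gives $|\partial_tu|=|\partial_su|$. Hence the integrand is bounded in absolute value by $C|\partial_su|^2$, with $C$ independent of $F$ and $u$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

\begin{proof}
In both cases below, $F$ is a sufficiently small nondegenerate perturbation of $F_N$, supported in $W'$. By compactness, each orbit of $F$ in $\alpha$ is close to an orbit of $F_N$, with the same free homotopy class in $W$ and almost the same action. Near each nondegenerate orbit $x_m$ there is exactly one orbit of $F$. It has the same sign, and we call it $x_m$ too.

\emph{The first assertion.} Let $L=\lfloor\kappa N/\max(|a|,|b|)\rfloor$, and take the itinerary
\[
m=(a,b^L,a^L,b^L,\dots,a^L,b^L)
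\]
of length $2r$. The class $\alpha$ of $\gamma(m)$ is nontrivial and atoroidal by $(*)$. Put $x=x_m$. Shifting by $2l<2r$ places changes $m$, so $x(\cdot+1)\ne x$.

Let $y$ be another orbit in $\alpha$. Suppose first that $y$ is freely homotopic to $x$ in $W$. By (CT) and Lemma \ref{top}, either $y=x_{m'}$ for a cyclic shift $m'$ of $m$, or $\A_F(x)-\A_F(y)>c_0N$. In the former case $x$ and $y$ have the same sign, so by (F1) neither occurs in the differential of the other. Suppose next that $y$ is not freely homotopic to $x$ in $W$. Since $\int_x\eta\ge L$, Lemma \ref{cross} shows that a Floer cylinder between them forces $|\A_F(x)-\A_F(y)|\ge L/C$. As $L$ grows linearly in $N$, the orbit $x$ is $cN$-isolated for some $c>0$ independent of $N$.

\emph{The second assertion.} Now $l=1$ and $r=k$. Take $m$ from $(C_k)$, and let $\alpha$ be the class of $\gamma(m)$. Let $\mathcal I$ be the finite set of itineraries of length $2k$ whose product lies in $\alpha$, and put $\nu=|\mathcal I|$. No $m'\in\mathcal I$ has a trivial entry. Indeed, if $m'_i=0$, then adding any $v\in\Z^n$ to $m'_{i-1}$ and subtracting it from $m'_{i+1}$ would give infinitely many elements of $\mathcal I$. In particular $\alpha$ is nontrivial, and Lemma \ref{top} applies to all of $\mathcal I$ for large $N$.

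Put $x=x_m$. The pairs in $m$ are not all equal, so $x(\cdot+1)\ne x$. Every orbit of $F_N$ in $\alpha$ has an itinerary $m'\in\mathcal I$. Its action differs from its value of $S_{m'}$ by one of finitely many constants, independent of $N$. By Lemma \ref{top}, for large $N$, every orbit of $F$ in $\alpha$ with action within $c_0N$ of $\A_F(x)$ is therefore one of the $\nu$ orbits $x_{m'}$. These all have the same sign, so $x$ is $c_0N$-isolated by (F1).
\end{proof}

\end{document}
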